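\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\la{\lambda}
\def\Ca{\mathcal C}
\def\Ta{\mathcal T}
\def\Oa{\mathcal O}
\def\E{\mathcal E}
\def\B{\mathcal B}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\cu{\mathord{\cup}}
\def\ca{\mathord{\cap}}
\def\ov{\overline}
\def\an#1{\langle #1\rangle}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semisimplicity and unitarity]{Semisimplicity and unitarity of the algebras related to $Sp(N-1)\subset SL(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

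\begin{abstract}
Wenzl attached to the inclusion $Sp(N-1)\subset SL(N)$ a two-parameter extension $C_n$ of the Hecke algebra. He found a basis for generic parameters and a Markov trace for special ones. We prove integral versions of both theorems and compute the weights of the trace. We then determine exactly for which parameters $C_n$ is semisimple, and for which its trace quotients are semisimple or unitary. This yields the module categories and subfactors proposed by Wenzl for all odd $N$ and all levels, and shows that one of his two series fails at even levels. We also realize the quotients as centralizers of a coideal subalgebra of $U_q\mathfrak{sl}_N$ whose generators deform generators of $\mathfrak{sp}_{N-1}$.
\end{abstract}
\maketitle

Explicit models for module categories over the fusion categories $SU(N)_k$ are hard to come by. Complete lists of them exist for $N=3$ and $N=4$, see \cite{EP} and \cite{CE}. For general $N$, one method is to enlarge the Hecke algebras $H_n$, extend their Markov trace, and divide by its annihilator ideal. Wenzl did this for orthogonal subgroups, and for symplectic subgroups with $N$ even, in \cite{WqB} and \cite{Wfus}.

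In \cite{W} he took up $Sp(N-1)\subset SL(N)$ for $N$ odd. He defined algebras $C_{n,\pm}(p,q)$, generated by $H_n$ and an idempotent $e$. His main theorems give a basis over $\C(p,q)$ and a Markov trace for $p=q^N$, $N$ odd. The intended applications depend on the quotients $\ov C_n$ and $\ov H_n$ by the annihilator ideals of the trace, and lead to the following questions (see \cite[Section 5]{W}).

(a) When are $C_n$ and $\ov C_n$ semisimple?

(b) When does $\ov C_n$ contain $\ov H_n$, and when is it a $C^*$ algebra?

(c) Do these algebras come from a coideal subalgebra of $U_q\mathfrak{sl}_N$?

\noindent As $C_{n,-}(p,q)\cong C_{n,+}(-p,-q)$, it is enough to consider $C_n=C_{n,+}(p,q)$. We write $[j]=(q^j-q^{-j})/(q-q^{-1})$ and $\delta=(p-p^{-1})/(q-q^{-1})$. We show that the basis and the trace exist over an integral ground ring, and we answer the questions as follows.

\begin{main} Let $p,q\in\C^\times$ with $p\neq1$ and $q^2\neq 1$.

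(1) For $n\geq2$, the algebra $C_n$ is semisimple if and only if $[n]!\neq0$ and $p$ is none of
\begin{equation}\label{list}
q^{2j}\ \ (|j|\leq n-1),\qquad \pm q^{j}\ \ (|j|\leq n-3),\qquad q^{2j-1},\ -q^{1-2j}\ \ (1\leq j\leq n-1).
\end{equation}

(2) All $\ov C_n$ are semisimple if and only if $q$ is not a root of unity or $p^2\in q^{2\Z}$.

(3) Let $q^2$ have order $N+k$ and let $p^2=q^{2N}$, with $N,k\geq2$. The maps $H_n\to\ov C_n$ all factor through $\ov H_n$ if and only if $p=q^N$ and $q^{N+k}=(-1)^k$.

(4) Let $\delta\neq0,1$. The trace is unitary if and only if, possibly after replacing $q$ by $-q^{-1}$, we have $p=q^N$ for an integer $N\geq2$, and either $q>0$ or $q=e^{\pm\pi i/(N+k)}$ with $k\geq 3$ odd.

(5) If $p=q^N$ with $N\geq2$ and $q$ is not a root of unity, then $\ov C_n=\End_\B((\C^N)^{\otimes n})$ for an explicit coideal subalgebra $\B\subset U_{-q}\mathfrak{sl}_N$. For $N$ odd, its generators tend to generators of $\mathfrak{sp}_{N-1}$ as $-q\to1$.
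\end{main}

Part (2) contains the semisimplicity expected in \cite[Section 5.2]{W}, and (5) answers the question in \cite[Section 5.5]{W}. By (3) and (4), Wenzl's two series behave differently for $N$ odd and $q=e^{\pi i/(N+k)}$. The series $C_{n,-}(q^N,q)$ gives a module category and a subfactor at every level $k$. The series $C_{n,+}(q^N,q)$ gives neither when $k$ is even, although its quotients are semisimple.

The closest results to (1) are the criteria for BMW and $q$-Brauer algebras, see Rui and Si \cite{RS} and Goodman and Wenzl \cite{GW}. The axioms in \cite{GW} require a Bratteli diagram obtained by reflections, which ours is not. Indeed, the first family in \eqref{list} is not detected by the vanishing of weights.

The first section contains the integral basis theorem. In the second section we construct a duality for $C_n$, from which we obtain the trace and Jucys--Murphy elements. These are used in Section 3 to compute the weights and to prove (1) in any characteristic. Parts (2)--(4) are proved in Section 4. The main tool for (3) and (4) is a product formula for the invariant form on a Gelfand model of $H_n$. Section 5 treats module categories, subfactors and (5). The last section relates our methods to earlier work.

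\section{An integral form of the algebras $C_n$}

\subsection{Generators and relations}
Let $A=\Z[z,z']$ and $\xi=z-z'$. The Hecke algebra $H_n$ over $A$ has generators $g_1,\dots,g_{n-1}$, subject to the braid relations and to $g_i-g_i^{-1}=\xi$.

\begin{definition} Let $C_0=A$. For $n\geq1$, the algebra $C_n$ is generated by $H_n$ and $e$. With $e_{(0)}=1$, $e_{(1)}=e$ and $e_{(r+1)}=ze_{(r)}-e_{(r)}g_re_{(r)}$ for $1\leq r<n$, the relations are:

(a) $e$ commutes with $g_i$ for $i\geq2$,

(b) each $e_{(r)}$ is an idempotent,

(c) $(g_jg_{j+1}+g_j)e_{(r)}=(g_{j+1}g_j+g_{j+1})e_{(r)}$ for $j+2\leq r$, and the same with all products reversed.
\end{definition}

Whenever it makes sense, we write
$$\xi=q-q^{-1},\qquad p=z/z',\qquad \delta=1/z+1/z'.$$
If $\xi\neq0$, then $z=\xi p/(p-1)$ and $\delta=(p-p^{-1})/\xi$. Setting $u_i=q-g_i$, we recover the algebra $C_{n,+}(p,q)$ of \cite{W}. Relation (a) and the reversed form of (c) are not displayed in the definition there, but they are used in the proofs. The isomorphism $C_{n,-}(p,q)\cong C_{n,+}(-p,-q)$ is given by $g_i\mapsto-g_i$. Replacing $q$ by $-q^{-1}$ does not change the algebra; it only transposes the Young diagrams used as labels. If $\xi=0$, we take $q=1$.

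It is useful to factor $e$. Let $\Ca$ be the $A$-linear category with objects $0,1,2,\dots$, generated by $H_n$ at the object $n$ and by morphisms $a:n+1\to n$ and $b:n\to n+1$, with relations
\begin{gather}
bg_i=g_{i+1}b,\qquad g_ia=ag_{i+1},\qquad ab=1,\qquad ag_1b=z-ba,\label{rel1}\\
g_1(g_2+1)b^3=g_2(g_1+1)b^3,\qquad a^3(g_2+1)g_1=a^3(g_1+1)g_2.\label{rel2}
\end{gather}
Then $e\mapsto ba$ defines a homomorphism $C_n\to\End(n)$, which sends $e_{(r)}$ to $b^ra^r$. The category has an anti-automorphism $x\mapsto x^T$ which fixes $g_i$ and exchanges $a$ and $b$. It also has an automorphism $x\mapsto x'$ which fixes $a$ and $b$, inverts $g_i$, and exchanges $z$ and $z'$.

There is a functor $n\mapsto n+1$ which sends each generator to the one with the same name. We denote it by $\otimes V$ on objects and by $\otimes1$ on morphisms, and {\it we usually omit $\otimes1$}. With this convention, $xg_{m+i}=g_{n+i}x$ for $x:m\to n$ and $i\geq1$.

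\subsection{Tensor product representations}\label{tensor}
We need the representations of \cite[Section 3]{W}, in a rescaled basis and for all $N\geq1$. Let $V$ have the basis $v_1,\dots,v_N$, assume that $(N)=1+q+\dots+q^{N-1}$ is invertible, and put
$$v=\sum_i v_i,\qquad \pi_i=q^{N-i}/(N),\qquad z=(1+q)q^{N-1}/(N),\qquad z'=q^{-N}z.$$
Let $\sigma_{ij}$ be $\xi$, $q+1$ or $0$ for $i<j$, $i=j$ or $i>j$ respectively. Define
$$g(v_i\otimes v_j)=\sigma_{ij}v_i\otimes v_j-v_j\otimes v_i,\qquad b(w)=v\otimes w,\qquad a(v_i\otimes w)=\pi_iw.$$
This is a representation $n\mapsto V^{\otimes n}$ of $\Ca$ with $p=q^N$. Indeed, $-g$ is Jimbo's matrix \cite{Ji} for the parameter $-q$. The last relation in \eqref{rel1} amounts to $\sum_i\pi_i\sigma_{ij}=z$, which is a geometric sum. Both sides of the first relation in \eqref{rel2} have the coefficient $\sigma_{ij}\sigma_{jl}-\sigma_{il}$ at $v_i\otimes v_j\otimes v_l$. The second one follows, because $T$ is realized by transposition for the form $(v_i,v_j)=\pi_i\delta_{ij}$.

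\subsection{A basis}
Let $h_r$ be the number of partial matchings of $r$ points, so $h_0=h_1=1$ and $h_{r+1}=h_r+rh_{r-1}$. Let $I_r\subset C_n$ be the ideal generated by $e_{(r)}$, with $I_{n+1}=0$, and let $W_n=\Hom(0,n)$.

\begin{theorem}\label{basis}
The algebra $C_n$ is a free $A$-module of rank $h_{2n}$, and $I_r/I_{r+1}$ is free of rank $\binom nr^2(n-r)!\,h_r^2$. We have $C_n=\End(n)$, and $W_n=H_nb^n$ is free of rank $h_n$. Over any field containing $A$, the algebra $C_n$ is semisimple.
\end{theorem}

\begin{proof}
The spanning argument is that of \cite{W}. Let $H^{(r)}$ be generated by $g_r,\dots,g_{n-1}$. Since $H^{(r)}=H^{(r+1)}+H^{(r+1)}g_rH^{(r+1)}$ and $H^{(r+1)}$ commutes with $e_{(r)}$, we have
$$e_{(r)}H^{(r)}e_{(r)}\subset H^{(r+1)}e_{(r)}+H^{(r+1)}e_{(r+1)}H^{(r+1)}.$$
As $e_{(r)}e_{(s)}=e_{(s)}$ for $r\leq s$, downward induction on $r$ gives $e_{(r)}H^{(r)}e_{(s)}\subset\sum_{t\geq s}H_ne_{(t)}H_n$. The case $r=1$ and its transpose show that this sum is $I_s$.

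Let $t>r$. By (c), for $s<r$ the element $g_r\cdots g_se_{(t)}$ is a left $H_r$-combination of $g_r\cdots g_{s+1}e_{(t)}$ and $g_r\cdots g_{s+2}e_{(t)}$. Hence
$$H_{r+1}e_{(t)}=H_re_{(t)}+H_rg_re_{(t)}=H_re_{(t)}+\sum_{j=1}^rg_j\cdots g_rH_{r-1}e_{(t)}.$$
So $H_re_{(r)}$ is spanned by $h_r$ elements, and so is $e_{(r)}H_r$. Using coset representatives for $S_r\times S_{n-r}$ on both sides, we span $H_ne_{(r)}H_n$ by $\binom nr^2(n-r)!\,h_r^2$ elements. These numbers add up to $h_{2n}$.

In $\Ca$ we have $aH_{n+1}b\subset H_n+H_nbaH_n$, so every $a$ can be moved to the right of every $b$. Therefore
\begin{equation}\label{hom}
\Hom(m,n)=\sum_sH_nb^{n-s}a^{m-s}H_m,
\end{equation}
and $C_n\to\End(n)$ is onto.

Now take the representation with $q=1$ and $N\geq2n$. The $g_i$ are signed flips, and $(g_1+1)b^2$ inserts the vector $2\sum v_i\otimes v_i$. So for each partial matching of the $2n$ tensor indices, the image of $C_n$ contains a matrix whose entries are nonzero exactly when matched indices agree. These matrices are linearly independent, by triangularity for inclusion of matchings. Our spanning set is thus independent in $\End(V^{\otimes n})$ for $q=1$, and hence for almost all $q$. The curves $p=q^N$, $N\geq2n$, are Zariski dense in the plane. So the set is independent over $A$, even in $\End(n)$. The claim for $W_n$ follows from $W_na^n=H_ne_{(n)}$.

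Finally, the faithful image at $q=1$ is a real matrix algebra closed under transposition. It is semisimple, so the discriminant of $C_n$ is nonzero.
\end{proof}

\section{Markov traces}

\subsection{Cups and caps}
Define $\cu_n:n\to n+2$ and $\ca_n:n+2\to n$ by
$$\cu_0=(g_1+1)b^2,\qquad \cu_n=g_n^{-1}g_{n+1}\cu_{n-1},\qquad \ca_n=\cu_n^T.$$
Thus $\ca_n=\ca_{n-1}g_{n+1}g_n^{-1}$ and $\ca'_n=\ca'_{n-1}g_{n+1}^{-1}g_n$. Note that $a\cu_0=zb$.

\begin{lemma}\label{natural}
For $x:m\to n$ we have $x\cu_m=\cu_nx$ and $x\ca_m=\ca_nx$. The same holds for $\cu'$ and $\ca'$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\cu$, with $x$ a generator. For $x=g_i$, apply the braid relations to $\cu_n=(g_n^{-1}\cdots g_1^{-1})(g_{n+1}\cdots g_2)\cu_0$. The identities $b\cu_n=\cu_{n+1}b$ and $a\cu_{n+1}=\cu_na$ reduce to $n=0$ by the recursion. The first is then \eqref{rel2}. For the second,
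\begin{align*}
a\cu_1&=ag_2g_1g_2^{-1}b^2+ag_1^{-1}g_2b^2=g_1(z-ba)g_1^{-1}b+(z'-ba)g_1b\\
&=zb-g_1b(z'-ba)+z'g_1b-b(z-ba)=\cu_0a.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{zigzag}
We have $\ca_n\cu_{n+1}=z^2=\ca_{n+1}\cu_n$. The elements $Y_{n+1}=\ca'_n\cu_{n+1}\in C_{n+1}$ satisfy
\begin{equation}\label{JM}
Y_1=z^2-\xi ze,\qquad Y_{n+1}=g_nY_ng_n-\xi\,\cu_{n-1}\ca'_{n-1}g_n.
\end{equation}
\end{lemma}

\begin{proof}
We have $a^2\cu_1=a\cu_0a=ze$ and $a^2g_1\cu_1=ag_1a\cu_0=z(z-e)$. This gives $\ca_0\cu_1$ and $Y_1$. For any $y:n+1\to n-1$,
$$g_n(y\cu_n)g_n^{\pm1}=yg_{n+2}\cu_ng_n^{\pm1}=yg_{n+1}\cu_{n+1}g_n^{\pm1}=yg_{n+1}g_n^{\pm1}\cu_{n+1}.$$
For $y=\ca_{n-1}$ and the minus sign, this proves $\ca_n\cu_{n+1}=z^2$ by induction. The second identity is its transpose. For $y=\ca'_{n-1}$ and the plus sign, substitute $g_{n+1}=g_{n+1}^{-1}+\xi$ and use Lemma \ref{natural} to get \eqref{JM}.
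\end{proof}

In particular, {\it the functor $\otimes V$ is self-adjoint if $z$ is invertible}, with unit $\cu$ and counit $z^{-2}\ca$.

\subsection{The trace}
We now invert $z$ and $z'$. Put $X_n=Y_n/zz'$. For $x:m+1\to n+1$ define
$$\E(x)=(zz')^{-1}\,\ca'_n\,x\,\cu_m:\ m\to n,$$
and let $\Tr=\E^n$ on $C_n$. By Lemma \ref{natural}, $\E((y_1\otimes1)x(y_2\otimes1))=y_1\E(x)y_2$.

\begin{theorem}\label{trace}
Over $\Z[z^{\pm1},z'^{\pm1}]$ we have $\E(1)=\delta$, $\E(e)=1$ for $e\in C_1$, and $\E(g_n^{\pm1})=p^{\pm1}$ for $g_n\in C_{n+1}$. Moreover, $\Tr(xy)=\Tr(yx)$ for all $x:m\to n$ and $y:n\to m$.
\end{theorem}

\begin{proof}
We have $\ca'_n\cu_n=\ca'_0\cu_0=z+z'$ and $\ca'_0ba\cu_0=zz'$. Next,
$$\ca'_1g_1\cu_1=\ca'_0g_2^{-1}g_1g_2\cu_0=\ca'_0g_1g_2g_1^{-1}\cu_0=\ca_1\cu_0=z^2.$$
The recursions for cups and caps give $\E(g_n^{-1}xg_n)=\E(x)\otimes 1$ for $x\in C_n$. As $g_n^{-1}g_{n-1}g_n=g_{n-1}g_ng_{n-1}^{-1}$, we get $\E(g_n)=p$ by induction, and $\E(g_n^{-1})=p-\xi\delta=p^{-1}$.

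For the trace property we may assume that $x$ is a generator. If $x=b$ and $y:n+1\to n$, then $\E^n(y)=\kappa a$ for a scalar $\kappa$, by \eqref{hom}. Both $\Tr(by)$ and $\Tr(yb)$ equal $\kappa$. The case $x=a$ is the same. For $x=g_{n+1}$, it suffices to show that $\E^2(g_{n+1}y)=\E^2(yg_{n+1})$ for $y\in C_{n+2}$. Lemma \ref{natural} gives $\cu_n\cu_n=\cu_{n+2}\cu_n$, that is,
$$g_{n+1}\cu_{n+1}\cu_n=g_{n+3}\cu_{n+1}\cu_n.$$
By symmetry, $\ca'_n\ca'_{n+1}g_{n+1}=\ca'_n\ca'_{n+1}g_{n+3}$. The claim follows because $g_{n+3}$ commutes with $y$.
\end{proof}

\begin{remark}
If $\delta$ is invertible, then $\tr=\delta^{-n}\Tr$ is a normalized trace on the tower $(C_n)$, with $\tr(e)=1/\delta$ and $\tr(xg_n)=(p/\delta)\tr(x)$ for $x\in C_n$. These properties determine it. Indeed, $e_{(r)}C_ne_{(r)}=b^rC_{n-r}a^r\subset e_{(r)}H^{(r+1)}+I_{r+1}$, so $C_n$ is spanned by commutators and the spaces $e_{(r)}H^{(r+1)}$. On such a space the Markov property reduces $\tr$ to $\tr(e_{(r)})$, and $\tr(e_{(r+1)})=(z-p/\delta)\tr(e_{(r)})$ for $r\geq1$. So $\tr$ is the trace of \cite[Section 4]{W} when $p=q^N$.
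\end{remark}

\section{Weights and semisimplicity}

From now on we add direct sums and images of idempotents to our categories. The content of the box $(i,j)$ is $c=j-i$. We write $\mu\leftrightarrow\la$ if two Young diagrams differ by one box, and $S^\la$ for the generic simple Hecke algebra module. One-row diagrams belong to the eigenvalue $q$. Let $\F$ be a field containing the rational function field ${\mathbb Q}(p,q)$.

\subsection{Fusion rules}

\begin{proposition}\label{fusion}
Over $\F$, the category $\Ca$ is split semisimple. Its simple objects $L_\la$ are labeled by all Young diagrams, and
$L_\la\otimes V\cong L_\la\oplus\bigoplus_{\mu\leftrightarrow\la}L_\mu$.
\end{proposition}

\begin{proof}
Each $m\leq n$ is a summand of $n$, so $\Ca$ is semisimple by Theorem \ref{basis}. The simple objects which occur in $n$ but not in $n-1$ correspond to the simple modules of $C_n/I_1=H_n$. This defines $L_\la$, with $\Hom(L_\la,n)=S^\la$ for $|\la|=n$.

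The multiplicity of $L_\mu$ in $L_\la\otimes V$ is that of the $C_n$-module $\Hom(L_\la,n)$ in $\Hom(L_\mu,n+1)$, for any $n\geq|\la|$. It is symmetric in $\la$ and $\mu$ by self-adjointness. It vanishes for $|\mu|>|\la|+1$, and it is given by Young's rule for $|\mu|=|\la|+1$.

It remains to treat $|\mu|=|\la|=n$. By \eqref{hom}, the $H_{n+1}$-module $\Hom(L_\mu,n+1)$ is a quotient of ${\rm Ind}\,S^\mu$. It equals ${\rm Ind}\,S^\mu$, because $I_1/I_2$ has dimension $(n+1)^2n!$ for $C_{n+1}$. Its restriction to $H_n$ is therefore $S^\mu\oplus\bigoplus_\nu{\rm Ind}\,S^\nu$, where $\nu$ is $\mu$ minus a box. The modules $\Hom(L_\nu,n)$ account for all summands except $S^\mu$.
\end{proof}

\subsection{Weights}
Let $d_\la$ be the value of $\Tr$ on the identity of $L_\la$. For each summand $L_\mu$ of $L_\la\otimes V$, fix an inclusion and the corresponding projection. By Lemma \ref{natural}, cups and caps are defined at every object. Let $\cu(\la,\mu)$, $\ca(\la,\mu)$ and $\ca'(\la,\mu)$ be their coefficients at $L_\la$ along the path $(\la,\mu,\la)$. The element $X$ acts on $L_\mu\subset L_\la\otimes V$ by a scalar $x(\la,\mu)$, and $\E$ maps the projection onto this summand to a scalar $w(\la,\mu)$. By Lemma \ref{zigzag} and the definitions,
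\begin{equation}\label{edges}
\ca(\la,\mu)\cu(\mu,\la)=z^2,\quad x(\la,\mu)=\frac{\ca'(\la,\mu)\cu(\mu,\la)}{zz'},\quad w(\la,\mu)=\frac{\ca'(\la,\mu)\cu(\la,\mu)}{zz'}.
\end{equation}
The first identity and its primed version show that $w(\la,\mu)\neq0$. Hence all $d_\la$ are nonzero, and $w(\la,\mu)=d_\mu/d_\la$. It follows from \eqref{edges} that $x(\la,\la)=1$ and $x(\la,\mu)x(\mu,\la)=1$. By \eqref{JM}, the $X_n/p$ are the usual Jucys--Murphy elements modulo $I_1$. So $x(\la,\mu)=(pq^{2c})^{\pm1}$ if $\mu$ is $\la$ plus or minus a box of content $c$.

Put $\an j=(pq^j-p^{-1}q^{-j})/\xi$. Let $h(i,j)$ be the hook lengths and $\la'_j$ the column lengths of $\la$. Let $r(i,j)=\la_i+\la_j-i-j+1$ for $i<j$, and $r(i,j)=-\la'_i-\la'_j+i+j-1$ for $i>j$.

\begin{theorem}\label{weights}
(a) Fix $\la$ and write $x_\mu=x(\la,\mu)$. For $\mu\leftrightarrow\la$ we have
\begin{equation}\label{ratio}
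\frac{d_\mu}{d_\la}=\frac{(x_\mu-q)(x_\mu+q^{-1})}{\xi x_\mu}\prod_{\nu\leftrightarrow\la,\ \nu\neq\mu}\frac{x_\mu x_\nu-1}{x_\mu-x_\nu}.
\end{equation}

(b) We have
$$d_\la=\prod_{(i,i)\in\la}\frac{\an{\la_i-\la'_i}-[h(i,i)]}{[h(i,i)]}\ \prod_{(i,j)\in\la,\ i\neq j}\frac{\an{r(i,j)}}{[h(i,j)]}.$$
\end{theorem}

\begin{proof}
(a) Let $\gamma=\gamma(\nu,\la,\mu)$ be the diagonal entry of the last Hecke generator on $L_\nu\otimes V\otimes V$ at the path $(\nu,\la,\mu)$. Multiplying \eqref{JM} by $g_n^{-1}$ on the right, we find
\begin{equation}\label{diag}
x(\la,\mu)(\gamma-\xi)=\gamma\,x(\nu,\la)-\xi\,\delta_{\mu\nu}\,w(\nu,\la).
\end{equation}
Write $w_\mu=w(\la,\mu)$. The identity $\E(g_n)=p$ says that $\sum_\mu w_\mu\gamma(\nu,\la,\mu)=p$, where the sum includes $\mu=\la$. For $\nu\leftrightarrow\la$ we can solve \eqref{diag} for $\gamma$. The identity then states that
$$G(u)=p+\frac{\xi}{u^2-1}+\sum_{\mu\leftrightarrow\la}\frac{\xi w_\mu x_\mu}{u-x_\mu}$$
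vanishes at $u=1/x_\nu$. Hence, for a quadratic polynomial $f$,
$$G(u)=\frac{f(u)}{u^2-1}\prod_{\mu\leftrightarrow\la}\frac{x_\mu u-1}{u-x_\mu}.$$
There is one more addable box than there are removable boxes, and the two sets have the same sum of contents. So $\prod x_\mu=p$ and $f$ is monic. The product equals $\mp1$ at $u=\pm1$, which gives $f(\pm1)=\mp\xi$. Thus $f(u)=(u-q)(u+q^{-1})$. Now take the residue at $x_\mu$.

(b) Let $\mu$ be $\la$ plus the box $(i,j)$ of content $c$, and let $x=pq^{2c}$. In \eqref{ratio}, another addable box of content $s$ contributes $\an{c+s}/[c-s]$, and a removable box contributes $[c-s]/\an{c+s}$. The factors $[c-s]$ give the ratio of the hook products, as in the usual hook formula. For the other factors we use the telescoping identity
$$\frac{\prod_{\rm add}\an{c+s}}{\prod_{\rm rem}\an{c+s}}=\prod_{m<j}\frac{\an{c+\la_m-m+1}}{\an{c+\la_m-m}}\cdot\an{c+\la_j-j+1}\cdot\prod_{m\leq\la_j}\frac{\an{c+m-1-\la'_m}}{\an{c+m-\la'_m}}.$$
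Also, the numerator of a diagonal box with arm $\alpha$ and leg $\beta$ is
\begin{equation}\label{armleg}
\an{\alpha-\beta}-[\alpha+\beta+1]=q^{\alpha-\beta}(p-q^{2\beta+1})(p+q^{-2\alpha-1})/(p\xi).
\end{equation}
Let $i<j$. The change of $\prod\an{r}$ from $\la$ to $\mu$ is the right side of the telescoping identity, without the factor $m=i$ in the first product. This is $\an{2c-1}\prod_{{\rm add},\,s\neq c}\an{c+s}/\prod_{\rm rem}\an{c+s}$. The numerator of the box $(i,i)$ changes by $q(x+q^{-1})/(x+q)$. Multiplied by $\an{2c-1}$, this is the first factor in \eqref{ratio}. For $i>j$, exchange rows and columns; the two special factors become $\an{2c+1}$ and $q^{-1}(x-q)/(x-q^{-1})$. For $i=j$, only the middle factor of the telescoping identity is omitted, and the new box contributes $\an0-1$. In each case the product in (b) satisfies \eqref{ratio}.
\end{proof}

\subsection{Lifting objects}\label{lifting}
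Let $\Bbbk$ be an algebraically closed field, and specialize the parameters to $\Bbbk$. Let $\Oa$ be the power series ring in two variables over $\Bbbk$ in characteristic $0$, and over the Witt vectors of $\Bbbk$ otherwise. Lift $q$ and $z$ to algebraically independent elements of $\Oa$, and let $\F$ be the field of fractions. Over $\Oa$, morphism spaces are free, idempotents lift from $\Bbbk$, and the Krull--Schmidt theorem holds. Call an object over $\Oa$ {\it pure of type $\la$} if it becomes $L_\la$ over $\F$.

\begin{lemma}\label{pure}
Up to isomorphism there is at most one pure object $T_\la$ of type $\la$. The algebra $C_n$ is semisimple over $\Bbbk$ if and only if $n$ is a direct sum of pure objects.
\end{lemma}

\begin{proof}
A pure object has endomorphism ring $\Oa$, so it is the image of an idempotent $f$ in some $C_m$. If $m>|\la|$, then $f\in I_1$, and the object is a summand of $m-1$. So two pure objects of type $\la$ are given by idempotents $f_1,f_2\in C_m$ with $m=|\la|$. The maps $f_iC_mf_j\to f_i(C_m/I_1)f_j$ are surjections of free modules of rank one, hence bijections. It thus suffices to show that $f_1$ and $f_2$ are equivalent in $H_m$. Over $\Bbbk$ they define projective modules with one-dimensional endomorphism rings. These modules are simple, as $H_m$ is a symmetric algebra. There is a nonzero map between them, so they are isomorphic.

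If $n$ is a sum of pure objects, it follows that $C_n$ is a product of matrix algebras over $\Oa$. For the converse, lift primitive idempotents.
\end{proof}

\subsection{The semisimplicity criterion}

\begin{theorem}\label{criterion}
Let $n\geq2$, and let $z,z'\in\Bbbk$ be arbitrary.

(a) If $\xi\neq0$, then $C_n$ is semisimple if and only if $[n]!\neq0$ and $p\in\Bbbk\cup\{\infty\}$ is not in the list \eqref{list}.

(b) If $\xi=0$, then $C_n$ is semisimple if and only if $n!\neq0$, $z\neq0$, and $\delta=2/z$ is none of $2j$ $(|j|\leq n-1)$, $j$ $(|j|\leq n-3)$ and $2j-1$ $(1\leq j\leq n-1)$.
\end{theorem}

\begin{proof}
If $C_n$ is semisimple, so are its corner $C_{n-1}$ and its quotient $H_n$. The latter means $[n]!\neq0$. If $z=z'=0$, the nonzero morphism $\cu_0$ is killed by all of $\Hom(2,0)$, so $C_2$ is not semisimple. Using the symmetry $x\mapsto x'$, we may therefore assume $z\neq0$ and $[n]!\neq0$.

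Then $p^{-1}\in\Oa$, and $p^{-1}\an j=[j]+q^{-j}(1+p^{-1})/z\in\Oa$. So $\Oa$ contains
$$D_\la=p^{-|\la|}d_\la\quad(|\la|\leq n)\qquad{\rm and}\qquad \varepsilon_c=(q^{2c}-p^{-1})/\xi=q^c[c]+1/z.$$
We claim that $C_n$ is semisimple over $\Bbbk$ if and only if
$$D_\la\ {\rm is\ a\ unit\ for}\ |\la|\leq n-1,\qquad{\rm and}\qquad\varepsilon_c\ {\rm is\ a\ unit\ for}\ |c|\leq n-1.\eqno(*)$$
This is clear for $n=1$. By induction, we may assume both statements for $n-1$. By Lemma \ref{pure}, we must decide when $T_\la\otimes V$ is a sum of pure objects for all $|\la|=n-1$.

Let $\nu$ be $\la$ minus a box of content $c$. Then $T_\la$ is a summand of $T_\nu\otimes V$, with inclusion $\iota$ and projection $\pi$. By adjunction, $(\pi\otimes1)\cu$ generates $\Hom(T_\nu,T_\la\otimes V)$, and $\ca(\iota\otimes1)$ generates $\Hom(T_\la\otimes V,T_\nu)$. By \eqref{edges}, their composite is
$$z^2w(\nu,\la)/x(\nu,\la)=z^2q^{-2c}D_\la/D_\nu.$$
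So $T_\nu$ is a summand of $T_\la\otimes V$ if and only if $D_\la$ is a unit.

Assume $(*)$, and split off all these $T_\nu$. Modulo $\xi$ we have $\ca'=\ca$ and hence $Y_n=zz'$. So $(X_n-1)/(p\xi)=(Y_n-zz')/(z^2\xi)$ is defined over $\Oa$. On the remaining summand it has the eigenvalue $0$ on $L_\la$, and the eigenvalue $\varepsilon_c$ for each addable box of content $c$. The differences $\varepsilon_c-\varepsilon_s=q^{c+s}[c-s]$ are units, since $0<|c-s|\leq n$. The eigenprojections are therefore defined over $\Oa$, and their images are pure.

Conversely, let $T_\la\otimes V$ be a sum of pure objects. Then $D_\la$ is a unit. If $\mu$ is $\la$ plus a box of content $c$, both steps of the path $(\la,\la,\mu)$ split over $\Oa$. So $\gamma(\la,\la,\mu)\in\Oa$. By \eqref{diag} this entry is $q^{2c}/\varepsilon_c$, so $\varepsilon_c$ is a unit. Rows and columns give $c=\pm(n-1)$, which proves the claim.

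It remains to make $(*)$ explicit. For $|\la|\leq n-1$, the arms and legs of diagonal boxes take the values $0,\dots,n-2$. For a box with $i<j$ we have $2-|\la|\leq1-i\leq r(i,j)\leq|\la|-2$, and transposition changes the sign of $r$. Rows and columns attain all values $|r|\leq n-3$. Now (a) follows from Theorem \ref{weights}(b) and \eqref{armleg}. For $\xi=0$, the elements $\varepsilon_c$, $\an j$ and \eqref{armleg} reduce to $c+\delta/2$, $\delta+j$ and $\delta-2\beta-1$. This gives (b).
\end{proof}

\section{Quotients modulo the annihilator ideal}

Parameters are now specialized to complex numbers with $zz'\neq0$. A morphism $x$ is {\it negligible} if $\Tr(yx)=0$ for all $y$. By Theorem \ref{trace}, the negligible morphisms form an ideal which is stable under $\otimes1$. We denote the quotients by $\ov\Ca$, $\ov C_n$ and $\ov W_n$. The algebra $\ov H_n$ is defined in the same way, but with $x$ and $y$ in $H_n$. As $\Tr$ is built from composition and $\otimes1$, it factors through the representations of Section \ref{tensor}. So for their parameters, $\ov\Ca$ is a quotient of the image of $\Ca$.

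We use Ocneanu's formula, see \cite[Section 3]{WHecke}: on a minimal idempotent of $H_n$ of type $\mu$, the generic value of $\Tr$ is $s_\mu=\prod_{(i,j)\in\mu}\an{j-i}/[h(i,j)]$.

\subsection{Semisimplicity}

\begin{theorem}\label{quotient}
All $\ov C_n$ are semisimple, unless $q^2$ has finite order $\ell\geq2$ and $p^2\notin q^{2\Z}$. In that case $\ov C_\ell$ is not semisimple.
\end{theorem}

\begin{proof}
Over $\F=\C(q,z)$ we have $\Tr=\sum d_\la\psi_\la$, where $\psi_\la$ is the character of $\Hom(L_\la,n)$. Outside the exceptional case, there is a smooth curve through the given point $(q,z)$ on which all $d_\la$ are defined and are regular at that point. If no $[j]$ with $j\geq1$ vanishes, any smooth curve will do, by Theorem \ref{weights}(b). Otherwise the point lies on a curve $p=\pm q^N$ with $N\geq1$. There each $s_\mu$ is, up to sign, a Schur polynomial in powers of $q$. Moreover, $s_\mu-d_\mu$ is an integer combination of the $d_\la$ with $|\la|<|\mu|$. So all $d_\mu$ are Laurent polynomials on this curve.

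The functions in $\F$ whose restriction to the curve is defined and is regular at the point form a valuation ring with residue field $\C$. Each $\Hom(L_\la,n)$ contains a $C_n$-stable free lattice over this ring. Hence the specialized $\Tr$ is a linear combination of characters of modules. It vanishes on the radical of $C_n$, so $\ov C_n$ is semisimple.

In the exceptional case, let $S\in H_\ell$ be $[\ell]!$ times the symmetrizer. It specializes to an element with $S^2=0$ and $\Tr(S)=\an0\an1\cdots\an{\ell-1}\neq0$. But a trace on a semisimple algebra vanishes on nilpotent elements.
\end{proof}

\subsection{The modules $W_n$}
In this subsection we work over $\F$. Let $sh(g_i)=g_{i+1}$, and let $1_\mu\in H_n$ be the central idempotent of type $\mu$. For a standard tableau $t$ of shape $\mu$, let $t^-$ be $t$ without its last box, and put $P_t=1_\mu\,sh(P_{t^-})$. These are the usual path idempotents, with the order of the generators reversed. Let
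$$\omega(h)=a^nhb^n=\Tr(e_{(n)}h),\qquad h\in H_n.$$
To the box $s=(i,j)$ we assign the number $\chi_s=q^{i-1}(-q^{-1})^{j-1}$. If $\mu$ is $\nu$ plus a box with number $\chi$, we put
$$m(\nu,\mu)=\frac{p-\chi}{(p-1)\chi}\ \frac{\prod_r(\chi+\chi_r)}{\prod_s(\chi-\chi_s)},$$
where $r$ runs over the removable boxes of $\nu$, and $s$ over the other addable boxes.

\begin{proposition}\label{model}
We have $W_n\cong\bigoplus_{|\mu|=n}S^\mu$. If $t^-$ and $t$ have shapes $\nu$ and $\mu$, then $aP_tb^n=m(\nu,\mu)P_{t^-}b^{n-1}$. In particular, $\omega(P_t)=m(\nu,\mu)\,\omega(P_{t^-})$.
\end{proposition}

\begin{proof}
Assume this up to $n$, and let $|\nu|=n$. For $\mu$ equal to $\nu$ plus a box $s$, the element $a1_\mu b$ commutes with $H_n$. So it acts on $S^\nu\subset W_n$ by a scalar $m_s$. Let $\kappa$ be $\nu$ minus a box $r$, and let $t$ end with the shapes $\kappa,\nu$. In Young's seminormal form, the diagonal entry of $g_1$ at the extension of $t$ by $s$ is $\xi\chi_r^2/(\chi_r^2-\chi_s^2)$. Apply the relations $ab=1$ and $P_tag_1b=P_t(z-ba)$ to the nonzero vector $P_tb^n$. This gives
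\begin{equation}\label{system}
\sum_sm_s=1,\qquad\sum_sm_s\frac{\xi\chi_r^2}{\chi_r^2-\chi_s^2}=z-m(\kappa,\nu)\quad{\rm for\ all}\ r.
\end{equation}
This system has at most one solution. For a solution of the homogeneous system, the function $\sum m_s/(u-\chi_s^2)$ has more zeros than the degree of its numerator allows.

Put $y_j=q^{j-1}(-q)^{-\nu_j}$. If $\nu$ has at most $M$ rows, we have
\begin{equation}\label{Phi}
\Phi_\nu(u):=\frac{p-u}{(p-1)u}\,\frac{\prod_{\rm rem}(u+\chi_r)}{\prod_{\rm add}(u-\chi_s)}=\frac{p-u}{(p-1)u}\,\frac{\prod_{j\leq M}(u-qy_j)}{\prod_{j\leq M+1}(u-y_j)}.
\end{equation}
Its residue at $\chi_s$ is $m(\nu,\mu)$, and its residue at $0$ is $-p/(p-1)$. The finite residues add up to $-1/(p-1)$. So the numbers $m(\nu,\mu)$ satisfy the first equation. Next,
$$\frac{\Phi_\nu(u)}{\Phi_\kappa(u)}=\frac{(u-\chi_r)(u+\chi_r)}{(u-q\chi_r)(u+q^{-1}\chi_r)},\qquad{\rm so}\qquad\Phi_\nu(\chi_r)=-\frac{2m(\kappa,\nu)}{\xi\chi_r}.$$
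Apart from the $\chi_s$, the function $\Phi_\nu(u)\xi\chi_r^2/(\chi_r^2-u^2)$ therefore has poles only at $0$ and $\chi_r$, with residues $-z$ and $m(\kappa,\nu)$. Its residues add up to $0$, which is the second equation.

Hence $m_s=m(\nu,\mu)\neq0$. This proves the formula for $n+1$, and it shows that every $S^\mu$ occurs in $W_{n+1}$. Each occurs once, since $\sum_\mu\dim S^\mu=h_{n+1}$.
\end{proof}

We need two special cases. For the antisymmetrizer we obtain
\begin{equation}\label{column}
\omega(P_{[1^n]})=\prod_{j=1}^{n-1}\frac{(p-q^j)(1+q)}{(p-1)(1+q^{j+1})},
\end{equation}
and $\omega(P_{[n]})$ is given by replacing $q$ by $-q^{-1}$. At $q=1$, the factor $(p-q^j)/(p-1)$ becomes $(\delta-j)/\delta$. Secondly, let $p=q^N$, let $\mu$ have at most $N$ rows, and let the new box be in row $i$. Then \eqref{Phi} with $M=N$ gives
\begin{equation}\label{pieri}
m(\nu,\mu)=\frac1{(N)}\prod_{j\leq N,\ j\neq i}\frac{1-\eta_jq^{l_j+1}}{1-\eta_jq^{l_j}},\qquad l_j=\nu_i-\nu_j+j-i,\quad\eta_j=(-1)^{\nu_i-\nu_j}.
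\end{equation}

\subsection{Positivity at roots of unity}
Let $N,k\geq1$, $\ell=N+k\geq4$, $q=e^{\pi i/\ell}$ and $p=q^N$. Then $z'$ is the complex conjugate of $z$. So $\Ca$ has an antilinear involution with $g_i^*=g_i^{-1}$ and $a^*=b$. Call a diagram $\mu$ {\it good} if it has at most $N$ rows and $\mu_1-\mu_N\leq k$. Call a tableau good if all its shapes are good. By \cite[Sections 2 and 3]{WHecke}, $\ov H_n$ is a $C^*$ algebra in which the path idempotents of the good tableaux form a partition of unity into minimal projections. Two of them are equivalent exactly when their shapes agree.

\begin{proposition}\label{positive}
Let $k$ be odd. Then $\Tr(x^*x)\geq0$ for all $x\in C_n$, and $\ov H_n\subset\ov C_n$. The module $\ov W_n$ contains each simple $\ov H_n$-module exactly once.
\end{proposition}

\begin{proof}
Let $q$ vary, with $p=q^N$, and let $R$ be the local ring of $\C[q]$ at $e^{\pi i/\ell}$, with maximal ideal $\mathfrak m$. We work in the image of $\Ca$ over $R$ in the tensor product representation. There only Hecke algebra modules with at most $N$ rows occur. Suppose $t$ has at most $N$ rows and $t^-$ is good, with shapes $\mu$ and $\nu$. Then $0<|l_j|<\ell$ in \eqref{pieri}. So the addable boxes of $\nu$ in the first $N$ rows have distinct values $q^{2c}$ modulo $\mathfrak m$. By induction, $P_t$ is defined over $R$, as an eigenprojection of a Jucys--Murphy element.

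Put $\theta=\pi/2\ell$. At $q=e^{\pi i/\ell}$ the phases in \eqref{pieri} cancel. What remains is $\sin\theta/\sin N\theta$ times a product of the factors
$$\frac{\sin(l_j+1)\theta}{\sin l_j\theta}\quad(\eta_j=1),\qquad\qquad\frac{\cos(l_j+1)\theta}{\cos l_j\theta}\quad(\eta_j=-1).$$
We have $l_j\neq-1$, since the box is addable. So each factor is positive, except that it vanishes if $l_j=\ell-1$ and $\eta_j=-1$. The value $l_j=\ell-1$ occurs precisely when $\mu$ is not good, and then $\eta_j=(-1)^k=-1$. Thus the specialized $\omega(P_t)$ is positive if $t$ is good, and it is $0$ otherwise.

By Proposition \ref{model}, $P_tW_n$ is free of rank at most one. Suppose that $t$ is not good, but that $yP_tb^n$ is a unit for some $y:n\to0$. Then $P_tb^n$ generates $P_tW_n$, so $P_ty^T$ is a multiple of it. Hence $yP_tb^n$ is a multiple of $\omega(P_t)\in\mathfrak m$, a contradiction. So $P_tb^n$ vanishes in $\ov\Ca$. By induction on $n$, we get $b^n=\sum_{t\ {\rm good}}P_tb^n$ in $\ov\Ca$, and similarly for $a^n$. Therefore
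$$\omega(h)\equiv\sum_{s,t\ {\rm good}}\omega(P_shP_t)\pmod{\mathfrak m}.$$
The rank of $P_sH_nP_t$ equals the dimension of $P_s\ov H_nP_t$. So if $h$ vanishes in $\ov H_n$, then $P_shP_t\in\mathfrak mP_sH_nP_t$ and $\omega(h)\in\mathfrak m$.

It follows that $\ov W_n$ is an $\ov H_n$-module. It carries the invariant Hermitian form $(x,y)=y^*x$. It is the orthogonal sum of the spaces $P_t\ov W_n$ with $t$ good, and each of these is spanned by a vector $P_tb^n$ of square length $\omega(P_t)>0$. So the form is positive definite, and the last claim holds.

Finally, let $\Omega=\cu_{n-1}\cdots\cu_0\in W_{2n}$. As $\cu_j^*=\ca'_j$, we have $\Tr(y^*x)=|z|^{-2n}(x\Omega,y\Omega)$ for $x,y\in C_n$. So $\Tr$ is positive. If $h$ vanishes in $\ov H_n$, then $h\Omega=0$ in $\ov W_{2n}$, and $h$ vanishes in $\ov C_n$. The converse is trivial.
\end{proof}

\subsection{Compatibility with the Hecke algebra quotients}

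\begin{theorem}\label{compatible}
Let $q^2$ have order $\ell=N+k$ and let $p^2=q^{2N}$, with $N,k\geq2$. The maps $H_n\to\ov C_n$ all factor through $\ov H_n$ if and only if $p=q^N$ and $q^\ell=(-1)^k$.
\end{theorem}

\begin{proof}
The idempotents $P_{[1^{N+1}]}$ and $P_{[k+1]}$ are defined, as $N+1$ and $k+1$ are less than $\ell$. They span ideals of their Hecke algebras and have trace $0$. If the maps factor, $\omega$ must vanish on both. By \eqref{column}, $p=q^i=(-q^{-1})^j$ for some $1\leq i\leq N$ and $1\leq j\leq k$. Squaring gives $i=N$ and $j=k$, which is our condition.

Conversely, assume the condition. If $k$ is odd, $q$ is Galois conjugate to $e^{\pi i/\ell}$, and Proposition \ref{positive} applies. If $k$ is even, then $q^\ell=1$, so $\ell$ and $N$ are odd. Replacing $(q,N,k)$ by $(-q^{-1},k,N)$ brings us back to the first case.
\end{proof}

\subsection{Unitary traces}
Let $\delta\neq0$. We call the trace {\it unitary} if $\bigcup\ov C_n$ has an involution for which $e$ is self-adjoint, the $g_i$ are normal, and $\tr(x^*x)\geq0$. If $\delta=1$, we may assume $p=q$, and the representation with $N=1$ shows that $\ov C_n=\C$.

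\begin{theorem}\label{unitary}
Let $\delta\neq0,1$. The trace is unitary if and only if, possibly after replacing $q$ by $-q^{-1}$, there is an integer $N\geq2$ with $p=q^N$ and $\delta=[N]$, and

(a) $q>0$, or

(b) $q=e^{\pm\pi i/(N+k)}$ with $k\geq3$ odd.
\end{theorem}

\begin{proof}
Case (b) is unitary by Proposition \ref{positive} and complex conjugation. In case (a), all $\pi_i$ are positive. So the image of $C_n$ in $\End(V^{\otimes n})$ is a $C^*$ algebra, with $g_i^*=g_i$ and $\cu_j^*=\ca_j$. By Lemmas \ref{natural} and \ref{zigzag}, $\ca_jY_{j+1}=\ca'_j\ca_{j+2}\cu_{j+1}=z^2\ca'_j$. Hence
$$\Tr(x)=z^{-2n}\,\Omega^*X_1\cdots X_n\,x\,\Omega.$$
Generically, $X_1\cdots X_n$ acts on $L_\la$ by the product of $pq^{2c}$ over the boxes of $\la$. So it is central with positive spectrum, and $\Tr$ is positive.

Now assume that the trace is unitary. Then the $\ov C_n$ are $C^*$ algebras, and $\tr(e)=1/\delta$ gives $\delta>1$. The element $g_1$ is not a scalar, since otherwise $\E(g_1^{\pm1})=p^{\pm1}$ would give $\delta^2=1$. So it has two self-adjoint eigenprojections, and $g_1\neq g_2$ by the Markov property. By \cite[Proposition 2.9]{WHecke}, such a Hilbert space representation of $\bigcup H_n$ exists only if $q^2>0$ or $q^2=e^{\pm2\pi i/\ell}$ for an integer $\ell\geq3$.

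In the second case take $q=e^{\pm\pi i/\ell}$. By Theorem \ref{quotient}, $p=\pm q^N$ with $0\leq N<\ell$. As $\delta>1$, the sign is $+$ and $2\leq N\leq\ell-2$. The image of $H_n$ is closed under $*$. So if $h$ vanishes in $\ov H_n$, then $\tr(h^*h)=0$, and $h$ vanishes in $\ov C_n$. By Theorem \ref{compatible}, $\ell-N$ is odd.

In the first case take $q>0$. By the symmetry $x\mapsto x'$, we may assume $q\geq1$. The $g_i$ are self-adjoint, so $p=\delta\,\tr(g_1)$ and $z$ are real. Hence the $e_{(r)}$ are self-adjoint, and $\omega$ is nonnegative on central idempotents of $H_n$. If $q=1$, then \eqref{column} forces $\delta$ to be an integer. If $q>1$, then $\delta>1$ means $p>q$ or $-q^{-1}<p<0$. The latter gives $\omega(P_{[2]})<0$. If $p>q$, the products \eqref{column} can all be nonnegative only if $p$ is a power of $q$.
\end{proof}

\section{Module categories, subfactors and coideal subalgebras}

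\subsection{Fusion rules at roots of unity}

\begin{proposition}\label{graph}
In the setting of Proposition \ref{positive}, the simple objects of $\ov\Ca$ are labeled by the set $\Gamma$ of diagrams with at most $N/2$ rows and at most $(k-1)/2$ columns. The rule of Proposition \ref{fusion} holds with two changes: diagrams outside $\Gamma$ are omitted, and $L_\la$ itself is omitted if $\la$ has exactly $N/2$ rows.
\end{proposition}

\begin{proof}
We use the ring $\Oa$ of Section \ref{lifting}. Suppose that $\la\in\Gamma$, that $T_\la$ exists and that $d_\la$ is a unit; this holds for $\la=\emptyset$. For $\mu\leftrightarrow\la$, the eigenvalue $x_\mu$ specializes to $q^j$. Here $j=N+2c\in[0,\ell-1]$ for an added box, and $-j=N+2c\in[2,\ell-3]$ for a removed box. These values are distinct, and no two of them are inverse to each other. Moreover, $\mu\notin\Gamma$ if and only if $j\in\{0,1,\ell-1\}$.

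Decompose $T_\la\otimes V$ according to the specialized eigenvalues of $X$. All summands are pure, except that a diagram $\mu$ with $j=0$ shares its summand with $\la$. This happens exactly when $\la$ has $N/2$ rows. By \eqref{ratio}, $d_\mu/d_\la$ specializes to $-1$ for $j=0$, to $0$ for $j\in\{1,\ell-1\}$, and to a nonzero number otherwise. Summands of trace $0$ vanish in $\ov\Ca$, by positivity. The others are pure and become simple. By Lemma \ref{pure}, they are isomorphic exactly when their types agree. The claim follows by induction.
\end{proof}

\subsection{Module categories and subfactors}

\begin{theorem}\label{module}
Let $N\geq3$ be odd, $k\geq1$ and $\zeta=e^{\pi i/(N+k)}$. Consider the algebras $C_{n,-}(\zeta^N,\zeta)$, that is, let $q=-\zeta$ and $p=q^N$.

(a) The category $\ov\Ca$ is an indecomposable semisimple module category over $SU(N)_k$. Its simple objects are labeled by the diagrams with at most $(N-1)/2$ rows and at most $k/2$ columns. The action of $V$ is that of Proposition \ref{fusion} restricted to these diagrams, with $L_\la$ omitted if $\la_1=k/2$.

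(b) The algebra object of $L_\emptyset$ is the sum of all simple objects $V_\mu$ of $SU(N)_k$, each with multiplicity one.

(c) The inclusions $\ov H_n\subset\ov C_n$ generate an irreducible subfactor. Its index is $\sum\dim V_\mu$, summed over the simple objects for which $N$ divides $|\mu|$.
\end{theorem}

\begin{proof}
We have $-q^{-1}=\zeta^{-1}$ and $p=\zeta^{-k}$. So Propositions \ref{positive} and \ref{graph} apply after complex conjugation, with $N$ and $k$ exchanged and diagrams transposed.

Let $\Ta$ be the image of $\Ca$ in the representation of Section \ref{tensor}, with $\dim V=N$ and $q=-\zeta$. There $-g$ is the braiding matrix of $U_\zeta\mathfrak{sl}_N$. By \eqref{column}, $P_{[1^N]}b^N$ and $a^NP_{[1^N]}$ have a nonzero product. They are the invariant vector and the invariant functional of $V^{\otimes N}$. Together with $g$ they generate a monoidal category $\mathcal S$, whose quotient by negligible morphisms is $SU(N)_k$ after completion, see \cite{KW}.

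The braiding moves the invariant vector and functional to the far left. So $\mathcal S\subset\Ta$, the endomorphisms of $V^{\otimes n}$ in $\mathcal S$ come from $H_n$, and $\mathcal S$ acts on $\Ta$ and on $\ov\Ca$ by tensoring on the right. If $\mathcal S$ has a nonzero morphism $V^{\otimes m}\to V^{\otimes n}$, then $m\equiv n$ modulo $N$, and one of these objects is a summand of the other. Hence $\ov H_n\subset\ov C_n$ implies that all negligible morphisms of $\mathcal S$ act as $0$. This proves (a). The multiplicity of $L_\emptyset$ in $L_\emptyset\otimes V_\mu$ is that of the corresponding $\ov H_n$-module in $\ov W_n$. This proves (b).

For (c), the conditional expectation $\delta^{-1}\E$ maps $\ov H_{n+1}$ to $\ov H_n$, so we have commuting squares. For large $n$ they are periodic with period $N$, and both towers have primitive inclusion matrices over a period. Let $s=(\dim V_\mu)$, for $N$ dividing $|\mu|$, and let $d=(d_\la)$. By \cite[Theorems 1.5 and 1.6]{WHecke}, we obtain a subfactor of index $\|s\|^2/\|d\|^2$. By the same theorems, its relative commutant has dimension at most $\dim f\ov C_nf$, for any nonzero projection $f\in\ov H_n$ with $n$ large. A projection onto the unit object gives irreducibility.

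Let $G_{\mu\la}$ be the multiplicity of $L_\la$ in $L_\emptyset\otimes V_\mu$, so that $Gd=s$. The element $\sum s_\mu V_\mu$ of the fusion ring is an eigenvector for $V^{\otimes N}$. By the Perron--Frobenius theorem, $G^Ts=\kappa d$ for a scalar $\kappa$. Pairing with $d$ shows that $\kappa$ is the index. The entry at $\emptyset$ gives $\kappa=\sum s_\mu$, by (b).
\end{proof}

\begin{remark}
For $C_{n,+}(\zeta^N,\zeta)$ with $k$ even, Theorem \ref{compatible} shows that $\ov H_n$ does not map to $\ov C_n$ for large $n$. The module action proposed in \cite[Section 5.2]{W} is then not well defined, even though all $\ov C_n$ are semisimple.
\end{remark}

\subsection{Coideal subalgebras}
Let $Q=-q$. We use the coproduct $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$ on $U_Q\mathfrak{sl}_N$. On $V$ we have $E_iv_{i+1}=v_i$, $F_iv_i=v_{i+1}$, $K_iv_i=Qv_i$ and $K_iv_{i+1}=Q^{-1}v_{i+1}$. The action on $V^{\otimes n}$ commutes with $H_n$. Let $\B$ be the subalgebra generated by
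$$B_i=QF_i-Q^{-1}E_iK_i^{-1}+\frac{K_i^{-1}-1}{Q^{-1}-1},\qquad1\leq i<N.$$
As $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$, it is a right coideal subalgebra.

\begin{theorem}\label{coideal}
(a) Let $N\geq2$ and $p=q^N$, with $q$ not a root of unity. Then the tensor product representation induces an isomorphism $\ov C_n\cong\End_\B(V^{\otimes n})$.

(b) For $N$ odd, the classical limits of the $B_i$ at $Q=1$ generate a Lie subalgebra $\mathfrak{sp}_{N-1}\subset\mathfrak{sl}_N$. It kills $v$ and acts by its vector representation on a complement.
\end{theorem}

\begin{proof}
On $V$, the element $B_i$ is the rank one operator $(v_i+Qv_{i+1})\otimes(v_i^*-v_{i+1}^*)$. It kills $v$, and $a$ kills its image. So $a$ and $b$ are $\B$-linear, and the image of $C_n$ lies in $\End_\B(V^{\otimes n})$. This image maps onto $\ov C_n$. For (a), it thus suffices to show that
$$\dim\End_\B(V^{\otimes n})\leq M\leq\dim\ov C_n,$$
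where $M$ is the number of standard tableaux with $2n$ boxes and at most $N$ rows.

By \eqref{pieri}, $\omega(P_t)\neq0$ for each such tableau. So the vectors $P_tb^{2n}$ are independent in $\ov W_{2n}$. By adjunction $\dim\ov W_{2n}=\dim\ov C_n$, which gives the second inequality.

The element $B_i$ is $QF_i$ plus terms which do not lower weights. So a simple $U_Q\mathfrak{sl}_N$-module is generated over $\B$ by its highest weight vector, and its space of $\B$-invariant functionals has dimension at most one. By the coideal property, $\End_\B(V^{\otimes n})$ embeds in the space of invariant functionals on $V^{\otimes n}\otimes(V^*)^{\otimes n}$. For a simple module $L$, both $L\otimes V$ and $L\otimes V^*$ have as many summands as the highest weight of $L$ has distinct entries. Hence $V^{\otimes n}\otimes(V^*)^{\otimes n}$ has as many simple summands as $V^{\otimes2n}$, namely $M$. This gives the first inequality.

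For (b), the vectors $\beta_i=v_i+v_{i+1}$ span a complement $V'$ of $v$. The form $(\beta_i,\beta_j)=(v_i^*-v_{i+1}^*)(\beta_j)=\delta_{j,i-1}-\delta_{j,i+1}$ on $V'$ is symplectic, since $N-1$ is even. The limit of $B_i$ kills $v$ and acts on $V'$ as $\beta_i(\beta_i,\,\cdot\,)$. This corresponds to $\beta_i^2$ under $\mathfrak{sp}(V')\cong S^2V'$. For $i\leq j$, the bracket of $\beta_i\beta_j$ with $\beta_{j+1}^2$ is a nonzero multiple of $\beta_i\beta_{j+1}$. So the $\beta_i^2$ generate all of $S^2V'$.
\end{proof}

\section{Conclusions and future research}

\subsection{Related work}
The cups of Section 2 cross each strand once from above and once from below. This idea comes from the $q$-Brauer algebras of \cite{Mo} and \cite{WqB}, see also \cite{SSS}. The computation of weights by residues follows Nazarov \cite{Na} and Beliakova and Blanchet \cite{BB}. The result turns out to be $(-1)^{|\la|}$ times Wenzl's weight for the BMW algebra with $r=-p$, see \cite{WBCD}. The numbers $m(\nu,\mu)$ are variants of Kerov's transition probabilities \cite{Ke}. At $q=1$, relations \eqref{rel1} and \eqref{rel2} are satisfied by Clifford multiplication on a spinor module tensored with $V^{\otimes n}$, which is the setting of \cite{Ko}.

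The elements $B_i^0=QF_i-Q^{-1}E_iK_i^{-1}$ generate the well-known coideal subalgebra $U'_Q\mathfrak{so}_N$. It has the character $\phi(B_i^0)=Q/(1-Q)$, one of the nonclassical representations of \cite{IK}. Up to an additive constant, $B_i=(\phi\otimes1)\Delta(B_i^0)$. So the symplectic coideal is a shift of the orthogonal one by a character with a pole at $Q=1$.

Graphs as in Theorem \ref{module} are familiar from the charge conjugation modular invariant, see \cite{PZ} and \cite{BE}. The case $N=3$, including its algebra object, is discussed in \cite[Section 5.3]{W} on the basis of \cite{EP}. Computing $\dim\ov W_n$ from Propositions \ref{positive} and \ref{graph} equates a number of good tableaux with a number of closed walks on $\Gamma$. Identities of this kind were proved with symmetric functions in \cite[Section 8]{HKKO}.

\subsection{Open problems}
We have not determined the decomposition numbers of $C_n$ at the parameters \eqref{list}. The formula for the weights suggests that they agree with those of BMW algebras when $p\notin q^{2\Z}$. Nor have we compared the module categories of Theorem \ref{module} with the charge conjugation module categories, or treated the larger algebras with extra generators which are used in \cite{W} for the symplectic classical limit.

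\begin{thebibliography}{HKKO}
\bibitem[BE]{BE} R. Behrend and D. Evans, Integrable lattice models for conjugate $A_n^{(1)}$, arXiv:hep-th/0309068.
\bibitem[BB]{BB} A. Beliakova and C. Blanchet, Skein construction of idempotents in Birman--Murakami--Wenzl algebras, Math. Ann. 321 (2001).
\bibitem[CE]{CE} D. Copeland and C. Edie-Michell, Cell systems for $\overline{{\rm Rep}(U_q(\mathfrak{sl}_N))}$ module categories, arXiv:2301.13172.
\bibitem[EP]{EP} D. Evans and M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ ADE graphs, M\"unster J. Math. 2 (2009).
\bibitem[GW]{GW} F. Goodman and H. Wenzl, Semisimplicity criteria for algebras with a Jones basic construction, arXiv:2605.08649.
\bibitem[HKKO]{HKKO} J. Huh, J. S. Kim, C. Krattenthaler and S. Okada, Bounded Littlewood identities for cylindric Schur functions, arXiv:2301.13117.
\bibitem[IK]{IK} N. Iorgov and A. Klimyk, Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q({\rm so}_n)$, Int. J. Math. Math. Sci. (2005).
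\bibitem[Ji]{Ji} M. Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986).
\bibitem[KW]{KW} D. Kazhdan and H. Wenzl, Reconstructing monoidal categories, Adv. Soviet Math. 16 (1993).
\bibitem[Ke]{Ke} S. Kerov, Anisotropic Young diagrams and Jack symmetric functions, Funct. Anal. Appl. 34 (2000).
\bibitem[Ko]{Ko} K. Koike, Spin representations and centralizer algebras for the spinor groups, arXiv:math/0502397.
\bibitem[Mo]{Mo} A. Molev, A new quantum analog of the Brauer algebra, arXiv:math/0211082.
\bibitem[Na]{Na} M. Nazarov, Young's orthogonal form for Brauer's centralizer algebra, J. Algebra 182 (1996).
\bibitem[PZ]{PZ} V. Petkova and J.-B. Zuber, Boundary conditions in charge conjugate $sl(N)$ WZW theories, arXiv:hep-th/0201239.
\bibitem[RS]{RS} H. Rui and M. Si, Gram determinants and semisimplicity criteria for Birman--Wenzl algebras, J. Reine Angew. Math. 631 (2009).
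\bibitem[SSS]{SSS} H. Salmasian, A. Savage and Y. Shen, The disoriented skein and iquantum Brauer categories, preprint (2025).
\bibitem[W1]{WHecke} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. 92 (1988).
\bibitem[W2]{WBCD} H. Wenzl, Quantum groups and subfactors of type $B$, $C$, and $D$, Comm. Math. Phys. 133 (1990).
\bibitem[W3]{WqB} H. Wenzl, A $q$-Brauer algebra, J. Algebra 358 (2012).
\bibitem[W4]{Wfus} H. Wenzl, Fusion symmetric spaces and subfactors, Pacific J. Math. 259 (2012).
\bibitem[W5]{W} H. Wenzl, On module categories related to $Sp(N-1)\subset Sl(N)$, arXiv:2201.09998.
\end{thebibliography}

\end{document}
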